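\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=38mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{b-thm}{Brauer Theorem}
\newtheorem*{h-thm}{Hildebrand Theorem}
\newtheorem*{y-thm}{Yu Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
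\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}[1]{\|#1\|_{\mathbb{T}}}

\begin{document}
\title{The growth of the least pair of consecutive power residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda(k,2)$ be the least $N$ such that every large prime has two consecutive $k$th power residues $n,n+1$ with $n\le N$. Hildebrand proved that $\Lambda(k,2)$ is finite. We show that for prime $k$ it is singly exponential in a power of $k$, that is, $\log\log\Lambda(k,2)$ has the order of $\log k$. For all large $k$ we prove $(\log k)^k\le\Lambda(k,2)\le\exp(k^{C\Omega(k)})$, where $\Omega(k)$ counts the prime factors of $k$ with multiplicity and $C$ is an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the first pair of consecutive $k$th power residues modulo a large prime. The position of this pair is bounded in terms of $k$ alone, and we use a random construction to find how fast the bound grows. The subject is as old as the van der Waerden Theorem, from which Brauer \cite{Br} deduced the following result in 1928.

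\begin{b-thm}
Let $k,m\geq 2$. Every sufficiently large prime $\ell$ has $m$ consecutive $k$th power residues.
\end{b-thm}

Here and below, power residues are non-zero modulo $\ell$. In 1962, D.~H.~Lehmer and E.~Lehmer \cite{LL} asked how early such a run must occur. Let $n(k,m,\ell)$ be the least positive integer which begins a run, and put
\[\Lambda(k,m)=\limsup_{\ell\to\infty}n(k,m,\ell).\]
Computations from the 1960s (see \cite{LLM,BLL} and the references there) give
\[\Lambda(k,2)=9,\ 77,\ 1224,\ 7888,\ 202124,\ 1649375\qquad\text{for }k=2,3,\dotsc,7.\]
The finiteness of $\Lambda(k,2)$ was established by Hildebrand, first for prime $k$ \cite{H86} and then in general \cite{H91}. It is a consequence of the following statement.

\begin{h-thm}
For every $k$ there is $N$ such that every completely multiplicative function $g$ with values in the $k$th roots of unity satisfies $g(n)=g(n+1)=1$ for some $n\le N$.
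\end{h-thm}

This leaves the question of how large $\Lambda(k,2)$ is, which is part of Problem 436 in Bloom's collection of Erd\H{o}s problems \cite{Bl}. Dietzel \cite{D} found a short proof of the Hildebrand Theorem based on Ramsey's theorem. He does not work out a bound, but the more economical of his two constructions leads to $\exp\exp\exp(O(k\log k))$. We are not aware of an earlier upper bound of singly exponential type, even for prime $k$. In the other direction, the function $\Omega$, which counts prime factors with multiplicity, easily gives a lower bound $c^k$ with $c>1$.

We prove that there is an absolute constant $C$ such that
\begin{equation}\label{eq:main}
(\log k)^k\le \Lambda(k,2)\le \exp\bigl(k^{C\Omega(k)}\bigr).
\end{equation}
The upper bound holds for all $k\geq 2$ (Corollary~\ref{cor:upper}) and the lower bound for all large $k$ (Theorem~\ref{thm:lower}). Hence
\[\log\log\Lambda(k,2)\asymp\log k\]
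for prime $k$, and more generally whenever $\Omega(k)$ is bounded. For arbitrary $k$ a gap remains: \eqref{eq:main} shows only that $\log k\ll\log\log\Lambda(k,2)\ll(\log k)^2$. It also shows that $\Lambda(k,2)^{1/k}\to\infty$, so no bound of the form $c^k$ can hold from above.

Consecutive values of multiplicative functions have recently been studied through correlation estimates. Tao's theorem on two-point correlations \cite{T} has been strengthened by Pilatte \cite{P} and by Tao and Ter\"av\"ainen \cite{TT} to save a small power of $\log N$ at scale $N$. These estimates do not directly give \eqref{eq:main}. Indeed, if $\log N=k^{O(1)}$, then the proportion of $n\le N$ with $k\mid\Omega(n)$ is exponentially small in $k$, far below such an error term.

Our proof of the upper bound is elementary. As in \cite{D}, we look for $a$, $a+d$ and $d$ in the same power class with $d\mid a$. We find them in a set of integers in which every difference divides both of its terms. Such \emph{special sets} were introduced by Heath-Brown \cite{HB}, and they play a role in Hildebrand's work as well. The new point is to build a special set with only $k^{O(1)}$ elements whose differences are quasi-randomly distributed among the relevant power classes. This replaces Ramsey's theorem.

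In Section~3 we prepare random integers which will be planted as divisors of the differences. The exponential sum estimate proved there uses the bilinear method of Vinogradov, Daboussi and K\'atai (see \cite{K}). In Section~4 we construct the special sets and prove their quasi-randomness by the trace method. In Section~5 we show that the construction either gives the required pair or enlarges the subgroup of classes under our control, and we deduce the upper bound. Section~6 contains the lower bound, which rests on Yu's estimate for $p$-adic linear forms in logarithms \cite{Y}.

\section{Preliminaries}

We fix notation and collect the tools needed later. Throughout, $\N$ is the set of positive integers, $p$ and $\ell$ are primes, and $v_p$ is the $p$-adic valuation. We write $\ee(\theta)=\exp(2\pi i\theta)$, and $\dist{\theta}$ is the distance from $\theta$ to the nearest integer. From now on all constants implied by $O$ and $\ll$ are absolute.

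\subsection{Additive functions and power residues}
Let $A$ be a finite abelian group. A function $f\colon\N\to A$ is \emph{completely additive} if $f(mn)=f(m)+f(n)$ for all $m,n\in\N$. It extends to a homomorphism on the positive rationals.

The next lemma is a special case of a theorem of Kummer and Mills \cite{M}. We include the short proof.

\begin{lem}\label{lem:mills}
Let $f\colon\N\to\Z/k\Z$ be completely additive, and assume that $f(p)\in2(\Z/k\Z)$ for every $p\mid k$. For every $N$ there are infinitely many primes $\ell$ such that a positive integer $n\le N$ is a $k$th power residue modulo $\ell$ if and only if $f(n)=0$.
\end{lem}
\begin{proof}
Let $\zeta=\ee(1/k)$ and $F=\Q(\zeta)$, and let $G\subset\Q^\times$ be the group generated by the primes up to $N$.

Suppose that $a\in G$ is a $k$th power in $F$. Then the positive root $x=a^{1/k}$ lies in $F$. The field $\Q(x)$ is real and Galois over $\Q$, so every conjugate of $x$ is $\pm x$ and $x^2\in\Q$. If $k$ is odd, then $x\in\Q$ and $f(a)=0$. If $k$ is even, write $x^2=Dc^2$ with $D$ squarefree and $c$ a positive rational. Since $\sqrt D\in F$, every prime factor of $D$ ramifies in $F$ and so divides $k$. Thus again $f(a)=\frac k2f(D)+kf(c)=0$.

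By Kummer theory there is therefore $\sigma\in\Gal(F(G^{1/k})/F)$ with $\sigma(a^{1/k})=\zeta^{f(a)}a^{1/k}$ for all $a\in G$. By the Chebotarev theorem, infinitely many primes $\ell>kN$ lie below a prime $\mathfrak L$ of $F(G^{1/k})$ whose Frobenius over $\Q$ is $\sigma$. For these, $\ell\equiv1\pmod k$ and $n^{(\ell-1)/k}\equiv\zeta^{f(n)}\pmod{\mathfrak L}$ for $n\le N$. Now apply Euler's criterion.
\end{proof}

\subsection{Random integers}
A \emph{random integer} is a random variable with finitely many values, all of them in $\N$. For a random integer $n$ put
\[\kappa(n)=\Bigl(\sum_p\Pb(p\mid n)^2\Bigr)^{1/2}.\]

\begin{lem}\label{lem:kappa}
Let $n,n_1,n_2$ be random integers.
\begin{enumerate}
\item\label{k:prod} If every prime factor of $n$ divides $n_1n_2$, then $\kappa(n)\le\kappa(n_1)+\kappa(n_2)$.
\item\label{k:cond} If $n'$ has the law of $n$ conditioned on an event of probability $\delta>0$, then $\kappa(n')\le\kappa(n)/\delta$.
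\item\label{k:gcd} If $n_1,n_2$ are independent, then $\Pb(\gcd(n_1,n_2)>1)\le\kappa(n_1)\kappa(n_2)$.
\item\label{k:bound} Suppose that $n\le X$, that $n$ has no prime factor up to $w$, and that $\Pb(p\mid n)\le\alpha_p+\beta$ for all $p>w$, where $\alpha_p,\beta\geq0$. Then
\[\kappa(n)\le\Bigl(\sum_{p>w}\alpha_p^2\Bigr)^{1/2}+(2\beta\log X)^{1/2}.\]
\end{enumerate}
\end{lem}
\begin{proof}
The first three statements follow from the triangle inequality, the definition of conditional probability and the Cauchy--Schwarz inequality, respectively. For the last one, note that $\sum_p\Pb(p\mid n)\le2\log X$. Hence
\[\kappa(n)^2\le\sum_{p>w}\Pb(p\mid n)(\alpha_p+\beta)\le\kappa(n)\Bigl(\sum_{p>w}\alpha_p^2\Bigr)^{1/2}+2\beta\log X,\]
which implies the claim.
\end{proof}

We often combine \eqref{k:bound} with two simple facts. First, $\sum_{p>w}p^{-2}\le1/w$ for $w\in\N$. Second, a uniformly chosen term of an arithmetic progression of length $N$, whose difference is prime to $p$, lies in a given class modulo $p$ with probability at most $1/p+1/N$.

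\subsection{Matrices}
For a square complex matrix $T$, let $\|T\|$ be the operator norm and $\|T\|_{\HS}$ the Hilbert--Schmidt norm. We use the standard inequalities
\[|\tr(ST)|\le\|S\|_{\HS}\|T\|_{\HS},\qquad \|ST\|_{\HS},\|TS\|_{\HS}\le\|S\|\,\|T\|_{\HS},\]
and $\|T\|^6\le\tr((TT^*)^3)$. If the absolute values in each row and in each column of $T$ sum to at most $c$, then $\|T\|\le c$. If $T=(c(x-x'))_{0\le x,x'<Z}$ is a Toeplitz matrix, then Parseval's identity gives
\begin{equation}\label{eq:toeplitz}
\|T\|\le\sup_{\theta\in\R}\Bigl|\sum_{|x|<Z}c(x)\ee(\theta x)\Bigr|.
\end{equation}

\section{Balanced random integers}

\subsection{Parameters and definition}
In Sections 3--5 we fix an abelian group $A$ of order $k\geq2$ and a completely additive function $f\colon\N\to A$. Let $C_0\in\N$ be a sufficiently large absolute constant; no implied constant in these sections depends on it. Put
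\[L=C_0k,\qquad\gamma=L^{-14},\qquad K=\gamma^{-7}.\]
Let $w\geq K^8$ be an integer, to be chosen in Section~5, and put
\[W=(w!)^k,\qquad V=W^{K+1}.\]
Then $f(W)=0$, every positive integer up to $w$ divides $W$, and $k^2p\mid W$ for every $p\le w$.

\begin{defn}
Let $B$ be a subgroup of $A$, let $w^{-1/2}\le\eta\le K^{-4}$, and let $y\geq V$ be an integer. A random integer $n$ is \emph{$(B,\eta,y)$-balanced} if
\begin{enumerate}
\item $n\le y$ and $n\equiv1\pmod W$;
\item $f(n)$ is uniformly distributed on $B$;
\item $\kappa(n)\le\eta$.
\end{enumerate}
\end{defn}

For example, the constant $1$ is $(\{0\},\eta,y)$-balanced. Until the end of Section~4 we assume that a $(B,\eta,y)$-balanced random integer $n$ is given, and we put
\[Z=y^{K^3}.\]
Note that $y\geq w^2\geq K^{16}$. We denote by $\Psi$ the set of characters of $A$ which are non-trivial on $B$.

\subsection{An exponential sum}
Multiplying by a $k$th power does not change $f$. This lets us prescribe the size of $n$ and its residue modulo a high power of $W$. One more random factor then gives cancellation at every frequency.

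\begin{prop}\label{prop:r}
There is a random integer $r$ with $r\equiv1\pmod V$, $r\le y^{11k}$ and $\kappa(r)\ll\eta$ which has the following property. For every $\psi\in\Psi$, every integer $\rho\in[VZ,2KVZ]$ and every $\theta\in\R$,
\begin{equation}\label{eq:expsum}
\Biggl|\E\,\frac rZ\sum_{\substack{|x|<Z\\ r\mid\rho+Vx}}\psi\bigl(f(\rho+Vx)\bigr)\ee(\theta x)\Biggr|\ll\gamma.
\end{equation}
\end{prop}

\begin{proof}
\emph{Construction.} Put $Y=y^{9k}$. For every $p\le w$ we have $n\equiv1\pmod{k^2p}$, so by Hensel's lemma $nu^k=1$ is solvable in $\Z_p$. Hence for each value of $n$ we can fix a class $u_0$ modulo $V^3$ with $nu_0^k\equiv1\pmod{V^3}$. The condition
\[Y\le nu^k\le(1+y^{-3})Y\]
defines an interval of positive numbers $u$ of length at least $(Y/y)^{1/k}/(2ky^3)\geq y^4$. This interval contains at least $y$ integers of the class $u_0$. Given $n$, choose $u$ uniformly among them, and put $s=nu^k$. Then $s\equiv1\pmod{V^3}$, and $f(s)=f(n)$ is uniform on $B$.

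Independently choose an integer $j\in[y^2,y^2+y)$ uniformly, and put
\[t=1+Vj,\qquad r=st,\qquad r_0=YVy^2.\]
Then $r\equiv1\pmod V$ and $r_0\le r\le(1+3/y)r_0\le y^{11k}$. Both $u$ and $t$ are prime to $W$ and at most $2y^9$, and each is divisible by a given $p>w$ with probability at most $1/p+1/y$. By Lemma~\ref{lem:kappa}\eqref{k:bound} we have $\kappa(u),\kappa(t)\ll w^{-1/2}$. Thus $\kappa(s),\kappa(r)\ll\eta$.

\emph{Reduction to a trilinear sum.} Put $g=\psi\circ f$ and $\alpha=\theta/V$. In \eqref{eq:expsum} write $\rho+Vx=rm$, so that $\ee(\theta x)=\ee(-\alpha\rho)\ee(\alpha rm)$. The variable $m$ runs over the integers with $m\equiv\rho\pmod V$ and $|rm-\rho|<VZ$. Let
\[\M=\{m\equiv\rho\ (\mathrm{mod}\ V)\colon|r_0m-\rho|<VZ\},\qquad M=|\M|.\]
Then $M=2Z/r_0+O(1)$ and $M\geq Z^{1/2}$, and $0<m\ll KVM$ for $m\in\M$. For every value of $r$, the range of $m$ differs from $\M$ in $O(KM/y)$ elements, and $rM/Z=2+O(1/y)$. As $K/y\le\gamma$, it suffices to prove that
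\begin{equation}\label{eq:trilinear}
\E\,g(s)g(t)G(st\alpha)\ll\gamma,\qquad\text{where }G(\xi)=\frac1M\sum_{m\in\M}g(m)\ee(\xi m).
\end{equation}

Put $\lambda=2V/(\gamma^2M)$, and call a value of $s$ \emph{resonant} if $\dist{V^3s\alpha}\le\lambda$.

\emph{Non-resonant values.} Fix a non-resonant $s$, and let $j'$ be an independent copy of $j$. Applying the Cauchy--Schwarz inequality in $m$ and summing a geometric series, we get
\begin{align*}
\bigl|\E_t\,g(t)G(st\alpha)\bigr|^2
&\le\frac1M\sum_{m\in\M}\bigl|\E_t\,g(t)\ee(st\alpha m)\bigr|^2\\
&\le\E_{j,j'}\min\Bigl(1,\frac1{M\dist{(j-j')V^2s\alpha}}\Bigr).
\end{align*}
Let $J$ be the set of integers $h$ with $\dist{hV^2s\alpha}\le1/(\gamma^2M)$. Distinct elements of $J$ differ by more than $\gamma^{-2}$. Indeed, a positive difference $q\le\gamma^{-2}$ would divide $V$, and then $\dist{V^3s\alpha}\le(V/q)\cdot2/(\gamma^2M)\le\lambda$. Hence $\Pb(j-j'\in J)\le\gamma^2+1/y$. If $j-j'\notin J$, the minimum above is at most $\gamma^2$. So the non-resonant values contribute $O(\gamma)$ to \eqref{eq:trilinear}.

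\emph{Resonant values.} Suppose first that no two resonant values are coprime. Lemma~\ref{lem:kappa}\eqref{k:gcd}, applied to two independent copies of $s$, shows that $s$ is resonant with probability at most $\kappa(s)\ll\gamma$. This proves \eqref{eq:trilinear} in this case.

Suppose now that $s_1$ and $s_2$ are coprime resonant values. Write $V^3s_i\alpha=b_i+\sigma_i$ with $b_i\in\Z$ and $|\sigma_i|\le\lambda$. Then
\[|s_2b_1-s_1b_2|=|s_1\sigma_2-s_2\sigma_1|\le4Y\lambda<1.\]
Therefore $s_2b_1=s_1b_2$ and $s_1\mid b_1$. It follows that
\[\alpha=\frac b{V^3}+\beta\qquad\text{with }b\in\Z\text{ and }|\beta|\le\frac\lambda{V^3Y}.\]
Every value of $s$, resonant or not, is congruent to $1$ modulo $V^3$. Moreover, for $m\in\M$,
\[|(s-Y)t\beta m|\ll\frac Y{y^3}\cdot Vy^2\cdot\frac\lambda{V^3Y}\cdot KVM\ll\frac K{\gamma^2y}\le\gamma.\]
Thus $G(st\alpha)=G(tb/V^3+tY\beta)+O(\gamma)$ for all $s$ and $t$. The main term does not depend on $s$. Since $s$ is independent of $t$ and $\E\,g(s)=0$, we obtain \eqref{eq:trilinear} again.
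\end{proof}

\section{Random special sets}

\subsection{The construction}
We construct random integers $a_1>\dotsb>a_K$ such that $a_i-a_j$ divides $a_i$ and $a_j$. A \emph{pair} is a two-element subset $e=\{i,j\}$ of $\{1,\dotsc,K\}$. We use the subscripts $e$, $ij$ and $ji$ interchangeably.

Let $\Gamma$ be the random graph on $\{1,\dotsc,K\}$ which contains each pair independently with probability $\gamma$. For each pair $e$ take a copy $r_e^*$ of the random integer $r$ from Proposition~\ref{prop:r}, these copies being independent of each other and of $\Gamma$. Put $r_e=r_e^*$ if $e\in\Gamma$, and $r_e=1$ otherwise. Then
\[R:=\prod_er_e\le y^{11kK^2/2}\le Z^{1/2}.\]
Let $\Ev_1$ be the event that the numbers $r_e^*$ are pairwise coprime. By Lemma~\ref{lem:kappa}\eqref{k:gcd},
\begin{equation}\label{eq:E1}
\Pb(\Ev_1^c)\ll K^4\eta^2\le\gamma.
\end{equation}

For $z\in\{0,\dotsc,Z-1\}^K$ and $i<j$ define
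\[h_i=W^i+V\bigl(2(K-i)Z+z_i\bigr),\qquad d_{ij}=h_i-h_j,\qquad q_{ij}=d_{ij}/W^i.\]
We have
\begin{equation}\label{eq:d}
d_{ij}=\rho_{ij}+V(z_i-z_j),\qquad\rho_{ij}=W^i-W^j+2(j-i)VZ\in[VZ,2KVZ].
\end{equation}
Hence $q_{ij}$ is a positive integer with $q_{ij}\le Z^2$, $q_{ij}\equiv1\pmod W$ and $f(q_{ij})=f(d_{ij})$.

On the event $\Ev_1$, we choose $z$ uniformly among the vectors for which
\begin{equation}\label{eq:plant}
r_e\mid d_e\qquad\text{for every pair }e.
\end{equation}
To see that this makes sense, note that the moduli $r_e$ are pairwise coprime and prime to $V$. Modulo $r_{ij}$, the system \eqref{eq:plant} prescribes $z_i-z_j$ and nothing else. So it has $R^{K-1}$ solutions modulo $R$, and each of them has $(Z/R)^K(1+O(KR/Z))$ representatives $z$.

Write $\Pb'$ for probability conditioned on an outcome of $(\Gamma,(r^*_e)_e)$ in $\Ev_1$. Let $S\subset\{1,\dotsc,K\}$. A vector $\xi\in\{0,\dotsc,Z-1\}^S$ which satisfies \eqref{eq:plant} for the pairs $e\subset S$ has $R^{K-|S|}/\prod_{e\not\subset S}r_e$ extensions to a solution modulo $R$. Counting representatives as before, we obtain for every $\xi$
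\begin{equation}\label{eq:marginal}
\Pb'(z|_S=\xi)=\bigl(1+O(KZ^{-1/2})\bigr)Z^{-|S|}\prod_{e\subset S}r_e\one[r_e\mid d_e(\xi)].
\end{equation}

Let $\Ev\subset\Ev_1$ be the event that the numbers $q_e$ are pairwise coprime as well. On $\Ev$ put $Q=V\prod_eq_e$, and let $a_0\in[0,Q)$ be the solution of
\[a_0\equiv0\pmod V,\qquad a_0\equiv-h_i\pmod{q_{ij}}\quad\text{for all }i<j.\]
Choose an integer $\tau\in[Z,2Z)$ uniformly and independently, and put
\[a_i=a_0+Q\tau+h_i,\qquad u_i=a_i/W^i\qquad(1\le i\le K).\]
Then $u_i$ is a positive integer with $u_i\equiv1\pmod W$ and $f(u_i)=f(a_i)$, and $a_i\le Z^{K^2}=y^{K^5}$. For $i<j$ the coprime numbers $W^i$ and $q_{ij}$ both divide $a_i$. Therefore
\begin{equation}\label{eq:special}
d_{ij}=a_i-a_j\text{ divides }a_i\text{ and }a_j,\qquad\text{and}\qquad y\le\frac{a_j}{d_{ij}}\le y^{K^5}.
\end{equation}
The lower bound here holds because $a_j\geq QZ\geq d_{ij}Z$.

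Finally we set $q_e=1$ outside $\Ev_1$ and $u_i=1$ outside $\Ev$, so that these random integers are defined everywhere.

\subsection{Prime factors}

\begin{lem}\label{lem:factors}
We have $\Pb(\Ev^c)\ll\gamma$. Moreover, $\kappa(q_e)\ll\eta$ and $\kappa(u_i)\ll K\eta$ for all $e$ and $i$.
\end{lem}
\begin{proof}
Fix an outcome of $(\Gamma,(r_e^*)_e)$ in $\Ev_1$, a pair $e$ and a prime $p>w$. Put $\beta=2Z^{-1/2}$, so that $\beta\log Z\ll1/w$. We make two observations.

(a) Let $p\nmid R$ and $v\in e$. Condition on $z_v$ modulo $R$ and on all other coordinates of $z$. Then $z_v$ is uniform on a progression with difference $R$ and length at least $1/\beta$. So the conditional probability that $p\mid q_e$ is at most $1/p+\beta$.

(b) Let $p\mid r_{e'}$ for some $e'\neq e$, and take $v\in e\setminus e'$. For a uniformly chosen solution of \eqref{eq:plant} modulo $R$, the residue of $z_v$ modulo $p$ is uniform and independent of the other coordinates modulo $p$. The law of $z$ modulo $R$ is at most twice this uniform law. Hence $\Pb'(p\mid q_e)\le2/p$.

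These observations give $\Pb(p\mid q_e)\le\Pb(p\mid r)+2/p+\beta$. By Lemma~\ref{lem:kappa}\eqref{k:bound}, $\kappa(q_e)\ll\eta$.

Next let $e\neq e'$. If $p\mid R$, then (b) applies to at least one of these two pairs. If $p\nmid R$, we apply (a) with $v\in e\setminus e'$. Thus
\[\Pb'\bigl(\gcd(q_e,q_{e'})>1\bigr)\le\sum_{p\mid R}\frac2p+\sum_{\substack{w<p\le Z^2\\p\nmid R}}\Pb'(p\mid q_{e'})\Bigl(\frac1p+\beta\Bigr).\]
By (a) and the bound $\sum_p\Pb'(p\mid q_{e'})\ll\log Z$, the second sum is $O(1/w+\beta\log Z)=O(\eta^2)$. The first sum has expectation
\[\ll K^2\sum_{p>w}\frac{\Pb(p\mid r)}p\le K^2\kappa(r)w^{-1/2}\ll K^2\eta^2.\]
Summing over $e,e'$ and using \eqref{eq:E1}, we get $\Pb(\Ev^c)\ll K^6\eta^2\le\gamma$.

It remains to consider $u_i$. Assume that $\Ev$ holds and $p>w$. If $p\mid q_{jl}$ with $i\notin\{j,l\}$, then $p\mid a_j$ and $p\nmid d_{ij}$, so $p\nmid u_i$. If $p\nmid Q$, then $p\mid u_i$ for a proportion at most $1/p+1/Z$ of the values of $\tau$. Hence
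\[\Pb(p\mid u_i)\le\sum_{e\ni i}\Pb(p\mid q_e)+\frac1p+\frac1Z.\]
Since $u_i\le Z^{K^2}$, Lemma~\ref{lem:kappa}\eqref{k:bound} gives $\kappa(u_i)\ll K\eta$.
\end{proof}

\subsection{Quasi-randomness}
Define symmetric $K\times K$ matrices $H^0$ and $H^\psi$, $\psi\in\Psi$, with zero diagonal and with off-diagonal entries
\[H^0_{ij}=\gamma^{-1}\one[ij\in\Gamma]-1,\qquad H^\psi_{ij}=\gamma^{-1}\one_{\Ev_1}\one[ij\in\Gamma]\,\psi\bigl(f(q_{ij})\bigr).\]

\begin{lem}\label{lem:quasi}
With probability $1-O(1/L)$, all these matrices have operator norm at most $K/L^2$.
\end{lem}
\begin{proof}
There are at most $k$ matrices, and $k\gamma L^{12}\le1/L$. By Markov's inequality, it is enough to show that each of them satisfies
\[\E\tr\bigl((HH^*)^3\bigr)=\sum_{i_1,\dotsc,i_6}\E\,H_{i_1i_2}\overline{H_{i_2i_3}}H_{i_3i_4}\overline{H_{i_4i_5}}H_{i_5i_6}\overline{H_{i_6i_1}}\ll\gamma K^6.\]
The terms with a repeated index contribute $O(K^5\gamma^{-6})=O(\gamma K^6)$. For $H^0$ the other terms vanish by independence. So let $H=H^\psi$, and fix distinct indices $i_1,\dotsc,i_6$. We show that the corresponding term is $O(\gamma)$.

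Put $i_7=i_1$ and $e_l=\{i_l,i_{l+1}\}$. Let $g_l=\psi\circ f$ for odd $l$ and $g_l=\overline\psi\circ f$ for even $l$. Our term is the expectation of
\begin{equation}\label{eq:cycle}
\one_{\Ev_1}\prod_{l=1}^6g_l(d_{e_l})
\end{equation}
conditioned on $e_1,\dotsc,e_6\in\Gamma$. The conditional probability that $\Gamma$ contains a chord of this hexagon is at most $9\gamma$. We may therefore fix a graph $\Gamma$ which contains the hexagon and none of its chords.

Let $T_l$ be the $Z\times Z$ matrix whose $(x,x')$ entry is
\[\frac{r_{e_l}}Z\,\one[r_{e_l}\mid d]\,g_l(d),\]
where $d$ is the value of $d_{e_l}$ for $z_{i_l}=x$ and $z_{i_{l+1}}=x'$. The only random quantity on which $T_l$ depends is $r_{e_l}=r^*_{e_l}$. By \eqref{eq:marginal}, the expectation of \eqref{eq:cycle} over $z$ equals
\[\one_{\Ev_1}\tr(T_1T_2\dotsm T_6)+O(KZ^{-1/2}).\]

Each row and each column of $T_l$ has at most $Z/r_{e_l}+1$ non-zero entries, so $\|T_l\|\le2$. Fix all $r_e^*$ with $e\neq e_1$. We may assume that they are pairwise coprime, as otherwise $\Ev_1$ fails. In the sum which defines an entry of $T_2T_3$, the middle index is confined to one class modulo $r_{e_2}r_{e_3}$. Hence every entry has absolute value at most $2/Z$, and $\|T_2T_3\|_{\HS}\le2$. In the same way $\|T_4T_5\|_{\HS}\le2$. Consequently
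\[|\tr(TT_2\dotsm T_6)|\le8\|T\|\qquad\text{for every matrix }T.\]

We apply this with $T=\E_1(\one_{\Ev_1}T_1)$, where $\E_1$ is the expectation over $r^*_{e_1}$. By \eqref{eq:d}, the matrix $\E_1T_1$ is Toeplitz. So \eqref{eq:toeplitz} and Proposition~\ref{prop:r} give $\|\E_1T_1\|\ll\gamma$, and hence
\[\|T\|\ll\gamma+\E_1\one_{\Ev_1^c}.\]
Averaging over the remaining $r_e^*$ and using \eqref{eq:E1} finishes the proof.
\end{proof}

\section{The upper bound}

If almost all values $f(a_i)$ and $f(d_{ij})$ lie in $B$, quasi-randomness gives a pair with $f(a_i)=f(a_j)=f(d_{ij})$. No further information on the values $f(a_i)$ is needed. The same condition on vertex and edge colors underlies the adaptable colorings of Hell and Zhu \cite{HZ}. If instead many values lie outside $B$, the construction itself supplies a balanced random integer for a larger subgroup.

\begin{prop}\label{prop:dichotomy}
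Suppose that there is a $(B,\eta,y)$-balanced random integer $n$ with $\eta\le K^{-6}$. Then at least one of the following holds:
\begin{enumerate}
\item\label{alt:pair} there is an integer $m\in[y,y^{K^5}]$ with $f(m)=f(m+1)=0$;
\item\label{alt:larger} there is a $(B',K^2\eta,y^{K^6})$-balanced random integer for some subgroup $B'\supsetneq B$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the construction of Section~4. Suppose first that one of the random integers $q_e$ and $u_i$, call it $v$, satisfies $\Pb(f(v)\notin B)\geq\gamma^2$. Choose $c\notin B$ with $\Pb(f(v)=c)\geq\gamma^2/k$, and let $v'$ have the law of $v$ conditioned on $f(v)=c$. Then $v'\equiv1\pmod W$ and $v'\le y^{K^5}$. By Lemmas~\ref{lem:kappa}\eqref{k:cond} and~\ref{lem:factors},
\[\kappa(v')\ll k\gamma^{-2}K\eta.\]
Let $\nu$ be uniform on $\{0,\dotsc,k-1\}$, take $n,v',\nu$ independent, and put $n'=n(v')^\nu$. The order of $c$ divides $k$, so $f(n')=f(n)+\nu c$ is uniform on $B'=B+\langle c\rangle$. We also have $n'\equiv1\pmod W$, $n'\le y^{K^6}$ and $\kappa(n')\le\eta+\kappa(v')\le K^2\eta$, as $C_0$ is large. Thus \eqref{alt:larger} holds.

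Suppose now that $\Pb(f(v)\notin B)<\gamma^2$ for all these $v$. Put
\[D=\gamma^{-1}\#\{(i,j)\colon i\neq j,\ f(q_{ij})\notin B\}.\]
Then $\E D\le\gamma K^2$. By Markov's inequality and Lemmas~\ref{lem:factors} and~\ref{lem:quasi}, the following statements hold together with probability $1-O(1/L)>0$:
\begin{itemize}
\item the event $\Ev$ occurs;
\item $H^0$ and all $H^\psi$ have norm at most $K/L^2$;
\item $D\le K^2/L^2$;
\item $f(a_i)\in B$ for at least $K/2$ indices $i$.
\end{itemize}
Fix such an outcome. There are $c\in B$ and a set $I$ of at least $K/(2k)$ indices with $f(a_i)=c$ for all $i\in I$. Since $L=C_0k$, we have
\[\frac K{L^2}\le\frac{2|I|}{C_0^2k},\qquad\frac{K^2}{L^2}\le\frac{4|I|^2}{C_0^2}.\]
In the sums below, $(i,j)$ runs over ordered pairs of distinct elements of $I$. The bounds on $H^0$ and $D$ give
\[\gamma^{-1}\sum_{i,j}\one[ij\in\Gamma]\,\one[f(d_{ij})\in B]\geq|I|^2-|I|-|I|\,\|H^0\|-D\geq\frac{|I|^2}2.\]
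By orthogonality of characters, every $b\in A$ satisfies
\[\one[b=c]=\frac{\one[b\in B]}{|B|}+\frac1k\sum_{\psi\in\Psi}\overline{\psi(c)}\psi(b).\]
Therefore
\[\gamma^{-1}\sum_{i,j}\one[ij\in\Gamma]\,\one[f(d_{ij})=c]\geq\frac{|I|^2}{2k}-|I|\frac K{L^2}>0.\]
So there are $i<j$ with $f(a_i)=f(a_j)=f(d_{ij})$. By \eqref{eq:special}, the number $m=a_j/d_{ij}$ is an integer in $[y,y^{K^5}]$, and $m+1=a_i/d_{ij}$. Hence $f(m)=f(m+1)=0$, which is \eqref{alt:pair}.
\end{proof}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $A$ be an abelian group of order $k\geq2$, and let $f\colon\N\to A$ be completely additive. For every integer $x\geq2$ there is an integer $m$ such that
\[x\le m\le x^{k^{C\Omega(k)}}\qquad\text{and}\qquad f(m)=f(m+1)=0.\]
\end{thm}
\begin{proof}
Write $\Omega=\Omega(k)$ and choose $w=K^{4\Omega+12}$. For $j\geq0$ put
\[\eta_j=K^{2j}w^{-1/2},\qquad y_j=(Vx)^{K^{6j}}.\]
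Then $\eta_j\le K^{-6}$ for $j\le\Omega$. The constant $1$ is $(\{0\},\eta_0,y_0)$-balanced. Starting from it, we apply Proposition~\ref{prop:dichotomy} with the parameters $(\eta_j,y_j)$ for $j=0,1,\dotsc,\Omega$, continuing as long as alternative \eqref{alt:pair} fails. A chain of subgroups of $A$ has at most $\Omega$ strict inclusions. So alternative \eqref{alt:pair} holds for some $j\le\Omega$, and we obtain $m\geq x$ with $f(m)=f(m+1)=0$ and
\[\log m\le K^{6\Omega+5}\log(Vx).\]
Now $\log V=(K+1)k\log w!\le K^2w^2=K^{8\Omega+26}$. Hence $\log m\le K^{14\Omega+32}\log x$. Since $K=(C_0k)^{98}$, $k\geq2$ and $\Omega\geq1$, the result follows.
\end{proof}

\begin{cor}\label{cor:upper}
For every $k\geq2$ we have $\Lambda(k,2)\le\exp(k^{C\Omega(k)})$. In particular, $\Lambda(k,2)\le\exp(k^C)$ for prime $k$.
\end{cor}
\begin{proof}
Put $X=\exp(k^{C\Omega(k)})$ and let $\ell>X+1$ be a prime. The quotient of $(\Z/\ell\Z)^\times$ by its $k$th powers is cyclic of order dividing $k$, so it embeds in $\Z/k\Z$. Define a completely additive function $f$ by letting $f(p)$ be the image of $p$ for $p\neq\ell$, and $f(\ell)=0$. A positive integer $n<\ell$ is a $k$th power residue exactly when $f(n)=0$. Apply Theorem~\ref{thm:upper} with $x=2$.
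\end{proof}

\begin{rem}
In \cite{LLM}, the number $\Lambda(k,2)$ is defined as the maximum of $n(k,2,\ell)$ over all primes $\ell$ which have a pair of consecutive $k$th power residues. The corollary holds for this definition too, because $n(k,2,\ell)\le\ell-1$ for every such prime.
\end{rem}

\section{The lower bound}

We need the following special case of the main result of \cite{Y}, in which we keep only the shape of the constant.

\begin{y-thm}
There is an absolute constant $C_1$ with the following property. Let $p_1,\dotsc,p_s$ be distinct odd primes, let $H\geq3$, and let $b_1,\dotsc,b_s$ be integers, not all zero, with $|b_i|\le H$. Then
\[v_2\bigl(p_1^{b_1}\dotsm p_s^{b_s}-1\bigr)\le C_1^{\,s}(\log p_1)\dotsm(\log p_s)\log H.\]
\end{y-thm}

\begin{thm}\label{thm:lower}
For all sufficiently large $k$ we have $\Lambda(k,2)\geq(\log k)^k$.
\end{thm}
\begin{proof}
Put $N=(\log k)^k$. Let $S$ be the set of odd primes which are at most $2\log k$ or divide $k$. Define a completely additive function $F\colon\N\to\Z$ by
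\[F(2)=2,\qquad F(p)=0\ \text{ for }p\in S,\qquad F(p)=1\ \text{ otherwise}.\]
Its reduction modulo $k$ satisfies the hypothesis of Lemma~\ref{lem:mills}. So it suffices to show that there is no $n\le N$ such that $k$ divides both $F(n)$ and $F(n+1)$.

Assume that there is such an $n$, and write $\{n,n+1\}=\{a,b\}$ with $a$ odd and $b$ even. Both numbers are at most $2N$. Counted with multiplicity, each of them has at most
\[\frac{\log(2N)}{\log(2\log k)}=k-\Delta,\qquad\text{where }\Delta=\frac{(k-1)\log2}{\log(2\log k)},\]
prime factors larger than $2\log k$. Thus $0\le F(a)<k$. This forces $F(a)=0$, so every prime factor of $a$ lies in $S$. On the other hand $F(b)>0$, and hence $k\le F(b)\le2v_2(b)+k-\Delta$. We obtain
\begin{equation}\label{eq:v2}
v_2(b)\geq\frac\Delta2\gg\frac k{\log\log k}.
\end{equation}
In particular $b>2$ and $a>1$ when $k$ is large.

Put $s=|S|$. Chebyshev's estimates, together with the standard bound for the number of distinct prime factors of $k$, give $s\ll\log k/\log\log k$ and $\sum_{p\in S}\log p\ll\log k$. By the inequality of arithmetic and geometric means, there is an absolute constant $C_2$ such that
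\[C_1^{\,s}\prod_{p\in S}\log p\le\Bigl(\frac{C_2\log k}s\Bigr)^s=k^{o(1)},\]
where the last step uses $s=o(\log k)$. The number $b$ divides $a^2-1$, and the exponents in the factorization of $a^2$ are at most $k^2$. The Yu Theorem now gives $v_2(b)\le v_2(a^2-1)\le k^{o(1)}$. This contradicts \eqref{eq:v2}.
\end{proof}

Combining Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}, we obtain the statement announced in the introduction.

\begin{cor}
For all sufficiently large $k$,
\[\log k\le\log\log\Lambda(k,2)\le C\,\Omega(k)\log k.\]
In particular, $\log\log\Lambda(k,2)\asymp\log k$ as $k\to\infty$ through the primes.
\end{cor}

The factor $\Omega(k)$ appears because each enlargement of the subgroup $B$ multiplies the logarithms of our integers by a power of $k$. We do not know how to avoid this loss.

\begin{ques}
Is there an absolute constant $C$ such that $\Lambda(k,2)\le\exp(k^C)$ for every $k\geq2$? Is it even true that $\log\Lambda(k,2)=k^{1+o(1)}$?
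\end{ques}

\end{document}
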